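\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dq}{/\!\!/}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\co}{\mathrm{co}H}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}

\title{Commutative Hopf algebras that lift modulo nil ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the commutative Hopf algebras $H$, over any field and of any size, such that algebra maps from $H$ lift modulo all nil ideals. They are those reached from the base field by a transfinite chain of Hopf subalgebras with smooth steps of finite type, and they lift along all Henselian pairs as well. We also determine when $H$ lifts equivariantly modulo nil, bounded nil or T-nilpotent ideals. In particular, a question of Egami, Masuoka and Suzuki has a negative answer in every characteristic. Finally, their smoothness criterion for Hopf algebras in semisimple categories is extended to non-semisimple ones.
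\end{abstract}

\maketitle

\section{Introduction: background and main theorems}

Throughout, $k$ is an arbitrary field. All algebras and Hopf algebras are commutative, and no finiteness is imposed on them. Our starting point is the paper \cite{EMS} by Egami, Masuoka and Suzuki. The first two theorems below replace its lifting theorem by necessary and sufficient conditions. The third removes the semisimplicity hypothesis from its categorical theorem.

\subsection{Lifting modulo nil ideals}
Let $H$ be a Hopf algebra over $k$. We say that $H$ \emph{lifts} modulo a class of ideals if, for every algebra $R$ and every ideal $I\subset R$ of the class, each algebra map $H\to R/I$ comes from an algebra map $H\to R$. We say that $H$ \emph{lifts equivariantly} if the same holds for right $H$-comodule algebras, costable ideals and colinear algebra maps. As in \cite{EMS}, $H$ is called \emph{smooth} if it lifts modulo nilpotent ideals. We will use \cite[Theorem 1.2]{EMS} in the following form.
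\begin{itemize}
\item[(S)] $H$ is smooth if and only if it lifts equivariantly modulo nilpotent ideals, if and only if it is geometrically reduced. This always holds in characteristic zero. In characteristic $p$ it holds if and only if the Frobenius map $H^{(p)}\to H$ is injective.
\end{itemize}

An ideal $I$ is \emph{nil} if its elements are nilpotent, and \emph{bounded nil} if one exponent serves for all of them. It is \emph{T-nilpotent} \cite{Bass} if every sequence $x_1,x_2,\dots$ in $I$ satisfies $x_1\cdots x_n=0$ for some $n$. It is \emph{Henselian} if $(R,I)$ is a Henselian pair. Thus
\[
\text{nilpotent}\ \Rightarrow\ \text{T-nilpotent}\ \Rightarrow\ \text{nil}\ \Rightarrow\ \text{Henselian}.
\]

In characteristic zero every Hopf algebra lifts modulo nil ideals \cite[Theorem 1.4 (1)]{EMS}. In characteristic $p$ a smooth Hopf algebra lifts modulo bounded nil ideals; see Takeuchi \cite[Corollary 1.6]{T} and \cite[Theorem 1.4 (2)]{EMS}. It need not lift modulo nil ideals \cite[Example 1.7]{T}. Lifting modulo bounded nil ideals has since been studied for general ring maps by Datta and Olander \cite{DO}. Our first aim is to identify what must be added to smoothness when the bound is dropped.

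For Hopf subalgebras $B\subset K$ of $H$, set $K\dq B:=K/B^+K$, where $B^+$ is the augmentation ideal. Let $[B,K]$ be the set of Hopf subalgebras between $B$ and $K$. A \emph{smooth filtration} of $[B,K]$ is a well-ordered chain
\[
B=K_0\subset K_1\subset\dots\subset K_\alpha\subset\dots\subset K_\delta=K
\]
in $[B,K]$ which is continuous, i.e., given by unions at limit ordinals, and in which every $K_{\alpha+1}\dq K_\alpha$ is smooth and of finite type. Repetitions are allowed. A smooth filtration of $H$ means one of $[k,H]$.

\begin{theorem}\label{T1}
For a Hopf algebra $H$ over any field, the following are equivalent:
\begin{itemize}
\item[(i)] $H$ has a smooth filtration;
\item[(ii)] $H$ lifts modulo Henselian ideals;
\item[(iii)] $H$ lifts modulo nil ideals;
\item[(iv)] $H$ lifts modulo T-nilpotent ideals.
\end{itemize}
These conditions pass to Hopf subalgebras, and they always hold in characteristic zero.
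\end{theorem}

The substance is (iv)$\Rightarrow$(i) in positive characteristic, which occupies most of Section \ref{Sec2}. Unlike smoothness, these conditions cannot be tested on countably generated Hopf subalgebras, and they do not descend along finite purely inseparable field extensions; see Section \ref{Sec4}.

\subsection{Equivariant lifting}
It is asked in \cite[Remark 1.5]{EMS} whether the two lifting results recalled above remain true equivariantly. They do not, and the obstruction can be described exactly.

For an affine group scheme $\fN$, let $\fN^\flat$ denote its identity component if $\operatorname{char}k=0$, and its first Frobenius kernel if $\operatorname{char}k>0$. Consider the following condition on $\fG=\Spec H$.
\begin{itemize}
\item[(R)] There is a closed normal subgroup scheme $\fN$ of $\fG$ such that $\fG/\fN$ is of finite type and $\fN^\flat$ is linearly reductive.
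\end{itemize}

\begin{theorem}\label{T2}
Let $H$ be a Hopf algebra over any field.
\begin{itemize}
\item[(1)] $H$ lifts equivariantly modulo nil ideals if and only if it has a smooth filtration and satisfies (R).
\item[(2)] If $\operatorname{char}k>0$, then $H$ lifts equivariantly modulo bounded nil ideals if and only if it is smooth and satisfies (R).
\item[(3)] $H$ lifts equivariantly modulo T-nilpotent ideals if and only if it has a smooth filtration.
\end{itemize}
\end{theorem}

This is proved in Section \ref{Sec3}. The polynomial Hopf algebra on infinitely many primitive elements violates (R), and so answers the question negatively in every characteristic. Section \ref{S4.3} checks this example by hand.

\subsection{Background around Baer's splitting problem}
Griffith \cite{G} proved that an abelian group $M$ is free if $\operatorname{Ext}(M,T)=0$ for all torsion groups $T$. Theorem \ref{T1} is a non-linear counterpart: nil ideals play the part of torsion groups, and smooth filtrations that of bases. Our induction on cardinals follows the plan devised for Baer modules by Eklof, Fuchs and Shelah \cite{EF,EFS}. At singular cardinals we adapt the proof of Shelah's compactness theorem \cite{Sh,Ho}.

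Two things have to be supplied here. One is a substitute for $\operatorname{Ext}$, which we obtain from flat deformations. The other is a finiteness result for countably generated Hopf algebras over possibly imperfect fields, Proposition \ref{Pfin}. The device of extending a map by one finite-type Hopf subalgebra at a time is taken from \cite[Section 5.1 and Appendix]{EMS}.

\subsection{Hopf algebras in categories}
Theorem 1.4 of \cite{EMS} is stated in the category $\mathsf{sVec}$ of super-vector spaces and in the ind-completion $\mathsf{Ver}_p^{\mathrm{ind}}$ of the Verlinde category. For the former we assume $\operatorname{char}k\ne2$; for the latter, that $k$ is algebraically closed and $p\ge5$. Write $X_0$ for the sum of the sub-objects of $X$ isomorphic to the unit object, and $\overline H$ for the largest ordinary quotient of a Hopf algebra $H$.

\begin{corollary}\label{Csuper}
For a Hopf algebra $H$ in either category, the following are equivalent: $\overline H$ has a smooth filtration; $H$ lifts modulo all $I\subset R$ with $(R_0,I_0)$ Henselian; $H$ lifts modulo all $I\subset R$ with $I_0$ nil.
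\end{corollary}

Both categories contain the vector spaces as a full subcategory, so the answer to \cite[Remark 1.5]{EMS} is negative in them too. The classification in Theorem \ref{T2} is claimed only for ordinary Hopf algebras.

Now let $\mathscr C$ be any abelian symmetric monoidal category whose tensor product is bi-additive and exact. For a Hopf algebra $H$ in $\mathscr C$, let $\mu_H:S^2_H(H^+)\to H^+$ be the product morphism on the symmetric square of the $H$-module $H^+$. Its cokernel is $\omega_H:=H^+/(H^+)^2$. A $Q$-comodule algebra is \emph{$Q$-smooth} if $Q$-colinear algebra morphisms from it lift modulo nilpotent costable ideals.

\begin{theorem}\label{T3}
For a Hopf algebra $H$ in $\mathscr C$, the following are equivalent:
\begin{itemize}
\item[(a)] $H$ is smooth;
\item[(b)] $H$ is $H$-smooth;
\item[(c)] $H$ is $Q$-smooth for each quotient Hopf algebra $Q$ over which it is coflat;
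\item[(d)] $\mu_H$ is monic and $\omega_H$ is projective in $\mathscr C$.
\end{itemize}
\end{theorem}

For semisimple $\mathscr C$ the projectivity is automatic, and one recovers \cite[Theorem 1.3]{EMS}; see \cite[Proposition 3.3]{EM} for a cocommutative version of that result. The proof, which is short, is in Section \ref{Sec5}.

\section{Proof of Theorem \ref{T1}}\label{Sec2}

We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, $\varepsilon$ and $\mathcal S$ for the structure maps, and $*$ for convolution. An $\varepsilon$-derivation $\xi:H\to k$, i.e., an element of $\omega_H^*$, defines the derivation
\[
\partial_\xi:H\to H,\quad \partial_\xi(h)=\xi(h_{(1)})h_{(2)}.
\]
It is right $H$-colinear and preserves every Hopf subalgebra.

\subsection{Hopf subalgebras and smooth filtrations}
We need the following results of Takeuchi \cite{Tak,T0} on Hopf subalgebras $B,C$ of $H$.
\begin{itemize}
\item[(H1)] $H$ is the directed union of its finite-type Hopf subalgebras, and it is faithfully flat over $B$. If $H$ is of finite type, so is $B$.
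\item[(H2)] The map $B\mapsto\fN_B:=\Spec H\dq B$ is a bijection onto the closed normal subgroup schemes of $\fG$, and $B=H^{\fN_B}$ represents $\fG/\fN_B$. Moreover, $H$ is injective as an $H\dq B$-comodule on either side.
\item[(H3)] The product map $B\otimes_{B\cap C}C\to BC$ is bijective \cite[Proposition 6]{T0}.
\end{itemize}
It follows that the image of $C$ in $H\dq B$ is
\begin{equation}\label{Eiso}
C\dq(B\cap C)\simeq BC\dq B\subset H\dq B.
\end{equation}
We also have the modular law: $K\cap BC=B(K\cap C)$ whenever $B\subset K$. Indeed, by (H3) the inclusion of the right side in the left becomes bijective after the faithfully flat base change $K\cap C\to C$.

If $K\dq B$ is of finite type, some finite-type $C\subset K$ maps onto it, and then $K=BC$ by (H2). Hence $K$ is of finite type over $B$ if and only if $K\dq B$ is of finite type. In that case all members of $[B,K]$ are of finite type over $B$, so ascending chains in $[B,K]$ stabilize.

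Let $|K:B|$ be the least cardinality of a generating set of the $B$-algebra $K$. For infinite $\kappa$, we have $|K:B|\le\kappa$ if and only if $K$ is a directed union of at most $\kappa$ members of $[B,K]$ of finite type over $B$. Intersecting with $X\in[B,K]$, we then get $|X:B|\le\kappa$.

Whenever a smooth filtration $(K_\alpha)$ of $[B,K]$ is given, we fix finite-type Hopf subalgebras $C_\alpha$ with $K_{\alpha+1}=K_\alpha C_\alpha$. For $X\in[B,K]$ we set
\[
\supp X:=\{\,\alpha\mid X\cap K_{\alpha+1}\ne X\cap K_\alpha\,\}.
\]

\begin{lemma}\label{Lfil}
In this situation the following hold.
\begin{itemize}
\item[(1)] $(X\cap K_\alpha)$ is a smooth filtration of $[B,X]$.
\item[(2)] If $|X:B|\le\kappa$ with $\kappa$ infinite, then $|\supp X|\le\kappa$.
\item[(3)] If $C_\alpha\subset X$ for all $\alpha\in\supp X$, then $(XK_\alpha)$ is a smooth filtration of $[X,K]$.
\end{itemize}
\end{lemma}

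\begin{proof}
(1) By \eqref{Eiso} each factor embeds in $K_{\alpha+1}\dq K_\alpha$. It is therefore geometrically reduced and of finite type.

(2) The support is finite if $X$ is of finite type over $B$. The support of a directed union is the union of the supports.

(3) By \eqref{Eiso} and the modular law, the $\alpha$-th factor is $K_{\alpha+1}\dq\big((X\cap K_{\alpha+1})K_\alpha\big)$. This is $k$ if $\alpha\in\supp X$, and $K_{\alpha+1}\dq K_\alpha$ otherwise.
\end{proof}

Put $D_\alpha=K_\alpha\cap C_\alpha$. Then $\Spec C_\alpha\to\Spec D_\alpha$ is a torsor under the smooth algebraic group $\Spec K_{\alpha+1}\dq K_\alpha$. Hence
\begin{equation}\label{Estep}
K_{\alpha+1}=K_\alpha\otimes_{D_\alpha}C_\alpha,\quad\text{with $D_\alpha\to C_\alpha$ smooth of finite presentation.}
\end{equation}
Recall that if $(R,I)$ is a Henselian pair and $A$ is a smooth $R$-algebra of finite presentation, then every $R$-algebra map $A\to R/I$ lifts to $R$; see \cite[Proposition 6.1.1 (a)]{C}. By \eqref{Estep}, a lift defined on $K_\alpha$ therefore extends to $K_{\alpha+1}$. Transfinite induction gives (i)$\Rightarrow$(ii).

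The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. Condition (i) passes to Hopf subalgebras by Lemma \ref{Lfil} (1). It holds in characteristic zero, where any continuous chain with finite-type steps is a smooth filtration.

It remains to prove (iv)$\Rightarrow$(i). \emph{For the rest of this section, $\operatorname{char}k=p>0$ and $H$ is smooth}, as it is under (iv). By (S), all Hopf subalgebras of $H$ are smooth.

\subsection{Deformations}
A \emph{test algebra} is an augmented algebra $S=k\oplus S^+$ in which every element of $S^+$ is annihilated by a power of $S^+$. The \emph{wedge} of test algebras $S_i$ is $k\oplus\bigoplus_iS_i^+$, with $S_i^+S_j^+=0$ for $i\ne j$. It is a test algebra, and it has projections $\pr_i$ onto the $S_i$.

Let $S$ be a test algebra. For every $S$-algebra $A$, the ideal $S^+A$ is T-nilpotent. Nakayama's Lemma holds for all $S$-modules: if $M=S^+M$, then $M=(S^+)^nM$ for all $n$, so $S^+$ annihilates $M$ and $M=0$. Consequently a flat $S$-module $M$ is free on any lift of a basis of $M/S^+M$.

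A \emph{deformation of $K$} over $S$ is a flat $S$-algebra $A$ with an identification $A/S^+A=K$. A \emph{deformation of $[B,K]$} is such an $A$ together with a $k$-algebra map $\iota:B\to A$ lifting the inclusion. A \emph{point} of it is an $S$-algebra map $x:A\to S$ which reduces to $\varepsilon_K$ modulo $S^+$ and satisfies $x\iota=\varepsilon_B$. We call $[B,K]$ a \emph{Baer interval} if each of its deformations, over each test algebra, has a point.

\begin{lemma}\label{LBaer}
Let $B\subset K\subset L$ be Hopf subalgebras of $H$.
\begin{itemize}
\item[(1)] If $H$ satisfies (iv), then $[k,H]$ is Baer.
\item[(2)] For every deformation $A$ of $K$ over $S$ there are a deformation $A'$ of $L$ over $S$ and an $S$-algebra map $A\to A'$ lifting the inclusion.
\item[(3)] If $[B,L]$ is Baer, so is $[B,K]$.
\item[(4)] If $[B,K]$ is Baer, then $K\dq B$ is smooth.
\end{itemize}
\end{lemma}

\begin{proof}
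(1) By (iv), $A\to H$ has an algebra section. The induced map $S\otimes H\to A$ is bijective, and $\id\otimes\varepsilon$ gives a point.

(2) By transfinite induction, with direct limits at limit ordinals, we may assume $L=KC$ with $C$ of finite type. The algebra $D=K\cap C$ is smooth of finite type, so $D\to K$ lifts to $D\to A$. Then $A'=A\otimes_DC$ is flat over $A$ by (H1), and it reduces to $L$ by (H3).

(3) In the notation of (2), a point of $A'$ restricts to a point of $A$.

(4) Let $\xi\in\omega_B^*$. Take $S=k[\tau]/(\tau^2)$, $A=S\otimes K$ and $\iota=\id+\tau\partial_\xi$. A point has the form $\varepsilon-\tau\eta$ on $K$, where $\eta\in\omega_K^*$ and $\eta|_B=\xi$. Thus $\omega_B\to\omega_K$ is injective. Since $\Omega_{K/k}\simeq K\otimes\omega_K$ naturally \cite[Section 11.3]{Wa}, every derivation from $B$ to a $K$-module extends to $K$.

Now a $B$-algebra map from $K$ lifts modulo a square-zero ideal as a $k$-algebra map, because $K$ is smooth. The lift can be corrected by a derivation so as to be $B$-linear. Hence $K$ is formally smooth over $B$, and base change along $\varepsilon_B$ proves the assertion.
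\end{proof}

By Part 1, the next proposition completes the proof of Theorem \ref{T1}.

\begin{prop}\label{Pmain}
Every Baer interval $[B,K]$ has a smooth filtration.
\end{prop}

We prove it by induction on $|K:B|$ in the following three subsections.

\subsection{The countable case}\label{S2.3}
Let $Q$ be a smooth Hopf algebra. For a subspace $V$ and a power $q$ of $p$, write $kV^q$ for the span of the $q$-th powers of the elements of $V$. By (S), Frobenius identifies $Q^{(p)}$ with the Hopf subalgebra $kQ^p$. Fix a basis $(t_i)$ of $k$ over $k^p$ containing $1$. Every element of $kQ^p$ is then uniquely a finite sum $\sum t_ih_i^p$ with $h_i\in Q$; call the $h_i$ its \emph{components}. The element lies in $kV^p$ if and only if its components lie in $V$.

Call a Hopf subalgebra $J$ \emph{pure} in $Q$ if $J\cap kQ^p=kJ^p$. Then
\begin{equation}\label{Epure}
J\ \text{is pure in}\ Q\iff Q\dq J\ \text{is smooth}.
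\end{equation}
Indeed, the Frobenius map of $Q\dq J$ is the natural map $kQ^p\dq kJ^p\to Q\dq J$. By \eqref{Eiso} its image is $kQ^p\dq(J\cap kQ^p)$, so \eqref{Epure} follows from (H2) and (S).

Let $V$ be the span of the components of the elements of the Hopf subalgebra $J\cap kQ^p$, and let $J'$ be the subalgebra generated by $V$. Uniqueness of components in $Q\otimes Q$ and in $Q$ gives $\Delta V\subset V\otimes V$ and $\mathcal SV\subset V$. So $J'$ is a Hopf subalgebra, and it contains $J$. If $J$ is of finite type, so is $J'$: it is generated by the components of finitely many generators of $J\cap kQ^p$. Define
\[
J^{[0]}=J,\quad J^{[r+1]}=(J^{[r]})',\quad J^\sharp=\bigcup_rJ^{[r]}.
\]
Then $J^\sharp$ is the smallest pure Hopf subalgebra containing $J$. A Hopf algebra map $f$ between smooth Hopf algebras respects components, whence $f(J^\sharp)\subset f(J)^\sharp$.

\begin{prop}\label{Pfin}
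Let $[B,K]$ be Baer, and let $J\in[B,K]$ be of finite type over $B$. Then $J^\sharp$, formed in $K$, is of finite type over $B$.
\end{prop}

\begin{proof}
The Hopf algebra $Q=K\dq B$ is smooth by Lemma \ref{LBaer} (4). Let $P=J\dq B\subset Q$. Since $J^\sharp\dq B\subset P^\sharp$, it suffices to show that $P^\sharp$ is of finite type. Suppose it is not.

Choose $J=K_0\subset K_1\subset\cdots$ in $[B,K]$, of finite type over $B$, such that $Q_m:=K_m\dq B$ contains $P^{[m]}$. By Lemma \ref{LBaer} (3) we may replace $K$ with $\bigcup_mK_m$; this does not change the $P^{[r]}$. For each $m$ choose $r_m$ with
\begin{equation}\label{Eescape}
P^{[r_m]}\not\subset Q_m.
\end{equation}

For a Hopf algebra $L$, let $\fa_e(L)$ be the ideal generated by the $p^e$-th powers of the elements of $L^+$. Set $S_m=Q_m/\fa_{r_m+1}(Q_m)$, a finite-dimensional local algebra. Let $S$ be the wedge of the $S_m$, and let $g_m:K_m\to S_m\subset S$ be the projection. Let $A$ be the direct limit of the $S$-algebra maps
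\[
S\otimes K_m\to S\otimes K_{m+1},\quad 1\otimes h\mapsto g_m(h_{(1)})\otimes h_{(2)}.
\]
With $\iota:B\subset S\otimes K_0\to A$, this is a deformation of $[B,K]$. A point of it yields augmented algebra maps $x_n:K_n\to S$ such that
\[
x_n=g_n*(x_{n+1}|_{K_n}),\qquad x_n|_B=\varepsilon.
\]
We regard $x_n$ and $g_n$ as maps on $Q_n$.

Since $P=Q_0$ is of finite type, we can fix $m$ with $\pr_mx_0=\varepsilon$. We have $\pr_mg_n=\varepsilon$ for $n\ne m$. Hence the maps $\pr_mx_n$, $n>m$, patch to an algebra map $y:Q\to S_m$, and $g_m*y=\varepsilon$ on $P$. Thus $y\mathcal S:Q\to S_m$ agrees with $g_m$ on $P$.

Put $r=r_m$, $L=Q_mP^{[r]}$ and $\fa_e=\fa_e(L)$. Let $\sigma:L\to S_m\to L/\fa_{r+1}$ be $y\mathcal S$ followed by the natural map. We claim that
\begin{equation}\label{Econg}
\sigma(h)\equiv h\pmod{\fa_{r+1-j}}\quad\text{for}\ h\in P^{[j]},\ 0\le j\le r.
\end{equation}
The case $j=0$ has just been shown. Assume \eqref{Econg} for some $j<r$, and set $e=r-j$. Let $h=\sum t_ih_i^p\in P^{[j]}\cap kQ^p$, so that $h_i\in L$. Choose $u_i\in L$ representing $\sigma(h_i)-h_i$. Then
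\[
\sum t_iu_i^p\in\fa_{e+1}\cap kL^p=k\fa_e^{\,p}.
\]
The equality holds because $\fa_{e+1}$ is the extension of the ideal $k\fa_e^{\,p}$ along the faithfully flat inclusion $kL^p\subset L$. Hence all $u_i$ lie in $\fa_e$. As such components $h_i$ generate $P^{[j+1]}$, the claim follows.

The image of $\sigma$ lies in that of $Q_m$. So \eqref{Econg} for $j=r$ gives $L=Q_m+\fa_1$. The finite-type Hopf algebra $L\dq Q_m$ thus has zero cotangent space, and is \'etale. By \eqref{Epure}, $Q_m$ is pure in $L$. For $j<r$, the inclusion $P^{[j]}\subset Q_m$ now implies
\[
P^{[j]}\cap kQ^p\subset Q_m\cap kL^p=kQ_m^p,
\]
that is, $P^{[j+1]}\subset Q_m$. We arrive at $P^{[r]}\subset Q_m$, contrary to \eqref{Eescape}.
\end{proof}

Suppose that $[B,K]$ is Baer and $|K:B|\le\aleph_0$. By Lemma \ref{LBaer} (4), $B$ is pure in $K$. By Proposition \ref{Pfin}, $K$ is the union of a sequence $B=L_0\subset L_1\subset\cdots$ of pure Hopf subalgebras of finite type over $B$. Each $L_n$ is pure in $L_{n+1}$, so this is a smooth filtration by \eqref{Epure}.

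\subsection{The case of a regular cardinal}
Suppose that $[B,K]$ is Baer and that $\kappa=|K:B|$ is regular and uncountable. Choose a continuous chain $(K_\alpha)_{\alpha\le\kappa}$ from $B$ to $K$ with $|K_\alpha:B|<\kappa$ for $\alpha<\kappa$. Passing to a closed unbounded set of indices, we may assume:
\begin{equation}\label{Ethin}
\text{if $[K_\alpha,K_{\alpha+1}]$ is Baer, so is $[K_\alpha,K_\beta]$ for all $\alpha<\beta<\kappa$.}
\end{equation}
For each $\alpha<\kappa$ choose a deformation $(E_\alpha,\iota_\alpha)$ of $[K_\alpha,K_{\alpha+1}]$ over a test algebra $S_\alpha$, and choose it without a point if the interval is not Baer. For $\alpha\le\kappa$ let $T_\alpha$ be the wedge of the $S_\beta$, $\beta<\alpha$.

We construct a direct system of deformations $A_\alpha$ of $K_\alpha$ over $T_\alpha$, compatible with the inclusions among the $T_\alpha$ and among the $K_\alpha$. Put $A_0=B$. At limit ordinals take direct limits; these are flat over the limit rings. Given $A_\alpha$, Lemma \ref{LBaer} (2) provides a map $a\mapsto a'$ into a deformation $A'_\alpha$ of $K_{\alpha+1}$ over $T_\alpha$. Set
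\[
A_{\alpha+1}=A'_\alpha\times_{K_{\alpha+1}}E_\alpha,\qquad A_\alpha\to A_{\alpha+1},\ \ a\mapsto(a',\iota_\alpha(\bar a)),
\]
where $\bar a\in K_\alpha$ is the residue of $a$. Lifting a basis of $K_{\alpha+1}$ to both factors, we obtain a basis of $A_{\alpha+1}$ over $T_{\alpha+1}=T_\alpha\times_kS_\alpha$. So $A_{\alpha+1}$ is a deformation, and $A_{\alpha+1}/T_\alpha^+A_{\alpha+1}=E_\alpha$.

The deformation $A_\kappa$ of $[B,K]$ has a point. Let $x_\alpha:A_\alpha\to T_\kappa$ be the maps it induces. For $\alpha<\kappa$, Nakayama's Lemma shows that $A_\alpha$ is generated over $T_\alpha$ by the image of $B$ and fewer than $\kappa$ further elements. By regularity, $x_\alpha(A_\alpha)\subset T_\beta$ for some $\beta<\kappa$. Therefore
\[
\Gamma=\{\,\alpha<\kappa\mid x_\alpha(A_\alpha)\subset T_\alpha\,\}
\]
is closed and unbounded, and it contains $0$.

Let $\alpha\in\Gamma$. The map $\pr_\alpha x_{\alpha+1}$ kills $T_\alpha^+$, so it induces an $S_\alpha$-algebra map $y:E_\alpha\to S_\alpha$ lifting the counit. For $a\in A_\alpha$ we have $y\iota_\alpha(\bar a)=\pr_\alpha x_\alpha(a)=\varepsilon(\bar a)$, since $x_\alpha(a)\in T_\alpha$. Thus $y$ is a point of $E_\alpha$, and $[K_\alpha,K_{\alpha+1}]$ must be Baer.

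By \eqref{Ethin}, every step of the continuous chain $(K_\alpha)_{\alpha\in\Gamma}$ is Baer. Each step has a smooth filtration by the induction hypothesis, and their concatenation is one of $[B,K]$.

\subsection{The case of a singular cardinal}
Suppose that $[B,K]$ is Baer and that $\lambda=|K:B|$ is singular. By Lemma \ref{LBaer} (3) and induction, $[B,X]$ has a smooth filtration whenever $X\in[B,K]$ and $|X:B|<\lambda$.

Let $\kappa<\lambda$ be infinite. Call $Y\in[B,K]$ \emph{$\kappa$-good} if $|Y:B|\le\kappa$, and $[Y,Z]$ has a smooth filtration for all $Z\in[Y,K]$ with $|Z:B|\le\kappa$.

\begin{claim}
Every $X\in[B,K]$ with $|X:B|\le\kappa$ lies in a $\kappa$-good member.
\end{claim}

Otherwise there is a continuous chain $(X_\nu)_{\nu<\kappa^+}$, starting at $X$, such that $|X_\nu:B|\le\kappa$ and no $[X_\nu,X_{\nu+1}]$ has a smooth filtration. Let $U$ be its union. As $\kappa^+<\lambda$, we can fix a smooth filtration of $[B,U]$. By Lemma \ref{Lfil} (2) there are $\nu_0<\nu_1<\cdots$ with $C_\alpha\subset X_{\nu_{n+1}}$ for all $\alpha\in\supp X_{\nu_n}$. Put $\nu=\sup\nu_n$. By Lemma \ref{Lfil} (3) and (1), $[X_\nu,U]$ and $[X_\nu,X_{\nu+1}]$ have smooth filtrations. This contradiction proves the claim.

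Let $\mu$ be the cofinality of $\lambda$. Choose a continuous increasing sequence of cardinals $(\kappa_i)_{i<\mu}$ below $\lambda$, with $\kappa_0\ge\mu$ and with supremum $\lambda$. Choose generators $(a_\zeta)_{\zeta<\lambda}$ of $K$ over $B$. By recursion on $n$, for all $i$ at once, we choose a $\kappa_i$-good $Y_i^n$, generators $(y^n_{i,\zeta})_{\zeta<\kappa_i}$ of it over $B$, and a smooth filtration $\mathcal F_i^n$ of $[B,Y_i^n]$, so that:
\begin{itemize}
\item[(1)] $Y_i^0$ contains $a_\zeta$ for $\zeta<\kappa_i$;
\item[(2)] $Y_i^{n+1}$ contains $y^n_{j,\zeta}$ for $j<\mu$ and $\zeta<\min(\kappa_i,\kappa_j)$, and hence contains $Y_i^n$;
\item[(3)] $Y_i^{n+1}$ contains $C_\alpha$ for $\alpha\in\supp(Y_i^n\cap Y_{i+1}^n)$, both taken with respect to $\mathcal F^n_{i+1}$;
\item[(4)] $\mathcal F_i^n$, with its chosen $C_\alpha$, is an initial segment of $\mathcal F_i^{n+1}$.
\end{itemize}
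By Lemma \ref{Lfil} (2), Conditions (1)--(3) ask for at most $\kappa_i$ generators, so the claim applies. Condition (4) can be met because $Y_i^n$ is $\kappa_i$-good.

Put $Y_i=\bigcup_nY_i^n$. The $\mathcal F_i^n$ combine into a smooth filtration $\mathcal F_i$ of $[B,Y_i]$. By (2), $Y_i$ is generated over $B$ by all the $y^n_{j,\zeta}$ with $\zeta<\min(\kappa_i,\kappa_j)$. So $(Y_i)_{i<\mu}$ is a continuous increasing chain, and its union is $K$ by (1).

Let $\alpha\in\supp Y_i$ with respect to $\mathcal F_{i+1}$. For large $n$, $\alpha$ indexes a step of $\mathcal F_{i+1}^n$ and lies in $\supp(Y_i^n\cap Y_{i+1}^n)$. Hence $C_\alpha\subset Y_i$ by (3). By Lemma \ref{Lfil} (3), each $[Y_i,Y_{i+1}]$ has a smooth filtration. Appending these to $\mathcal F_0$ gives one of $[B,K]$. This proves Proposition \ref{Pmain} and Theorem \ref{T1}.

\begin{proof}[Proof of Corollary \ref{Csuper}]
By \cite[Theorem 4.5]{M2} and \cite[Theorem 5.1]{M4}, as recalled in \cite[Section 5]{EMS}, there is an algebra isomorphism $H\simeq\operatorname{Sym}(W)\otimes\overline H$ for some object $W$. An algebra morphism $H\to R$ is thus a morphism $W\to R$ together with an algebra map $\overline H\to R_0$. Morphisms from $W$ always lift, by semisimplicity. So the first condition implies the second by Theorem \ref{T1}, and the second implies the third. The third, applied to ordinary algebras $R$, says that $\overline H$ satisfies (iii).
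\end{proof}

\section{Proof of Theorem \ref{T2}}\label{Sec3}

The characteristic is again arbitrary. By taking pull-backs, $H$ lifts equivariantly modulo one of our classes of nil ideals if and only if every surjection $\pi:R\to H$ of comodule algebras with kernel in that class has a colinear algebra section.

\subsection{Necessity of the conditions}
An algebra map $f:H\to R/I$ gives the colinear algebra map $(f\otimes\id)\Delta:H\to(R/I)\otimes H$. A lift of the latter, followed by $\id\otimes\varepsilon$, lifts $f$. If $I$ is nilpotent or nil, so is $I\otimes H$. The same holds for T-nilpotence: given finite subsets $F_1,F_2,\dots$ of a T-nilpotent ideal, K\"onig's Lemma gives $F_1\cdots F_n=0$ for some $n$. In view of Theorem \ref{T1}, only the necessity of (R) remains to be shown.

\begin{lemma}\label{Lone}
Let $J$ be a Hopf subalgebra such that $\fN_J^\flat$ is not linearly reductive. Then there are finitely many $\xi_j\in\omega_H^*$ vanishing on $J$, and $v_j\in H$, such that $\sum_j\partial_{\xi_j}(v_j)=1$.
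\end{lemma}

\begin{proof}
Write $\fN=\fN_J$. Its Lie algebra $\mathfrak n$ consists of the $\xi$ vanishing on $J$.

In a finite-dimensional representation of $\fN$, a vector $v$ killed by $\mathfrak n$ is fixed by $\fN^\flat$. This is standard if $\fN$ is of finite type \cite[II, \S\S 6--7]{DG}. In general, the hypothesis says that the finitely many coefficients of $\rho(v)-v\otimes1$ lie in the square of the augmentation ideal, where $\rho$ is the coaction. This already holds in a finite-type Hopf subalgebra, to which the standard case applies.

If the lemma fails, there is a linear form $\ell$ on $H$ with $\ell(1)=1$ and $\ell\partial_\xi=0$ for all $\xi\in\mathfrak n$. Apply the last paragraph to $\ell|_V\in V^*$ for all finite-dimensional left coideals $V$. It shows that $\ell$ is $\fN^\flat$-invariant, so $k$ is a direct summand of $H$ as a left $\mathcal O(\fN^\flat)$-comodule. Since $\fN^\flat$ is normal in $\fG$, (H2) shows that $k$ is an injective comodule. Hence $\fN^\flat$ is linearly reductive \cite[Section 14.0]{Sw}, a contradiction.
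\end{proof}

\begin{prop}\label{Pcounter}
If (R) fails, there is a surjection $R\to H$ of comodule algebras with nil kernel such that no colinear algebra map $H\to R$ exists. In characteristic $p$ one can arrange that $x^p=0$ on the kernel.
\end{prop}

\begin{proof}
By Lemma \ref{Lone} we can choose, recursively, finite-type Hopf subalgebras $k=J_0\subset J_1\subset\cdots$ and for each $n\ge0$ finite families $\xi_{n,j}\in\omega_H^*$, $v_{n,j}\in J_{n+1}$, such that
\[
\xi_{n,j}(J_n)=0,\qquad\sum_j\partial_{n,j}(v_{n,j})=1,\quad\text{where}\ \partial_{n,j}:=\partial_{\xi_{n,j}}.
\]
These conditions involve only the restrictions of the $\xi_{n,j}$ to the image of $\bigcup_nJ_n^+$ in $\omega_H$. We may therefore assume that all $\xi_{n,j}$ vanish on a fixed complement of that image. Then each element of $H$ is killed by $\xi_{n,j}$ for all large $n$.

Let $H_n$ be the largest Hopf subalgebra killed by all $\xi_{m,j}$ with $m\ge n$. It exists because the kernel of an $\varepsilon$-derivation is a subalgebra. We have $J_n\subset H_n\subset H_{n+1}$ and $\bigcup_nH_n=H$. Moreover, $\partial_{m,j}(H_n)=0$ for $m\ge n$.

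Let $S_n$ be the algebra with basis $1,a_{n,j},b_{n,j},e_n$, in which $a_{n,j}b_{n,j}=e_n$ and all other products of two non-identity basis elements vanish. Put $S=\bigotimes_{n\ge0}S_n$. The ideal $S^+\otimes H$ of the comodule algebra $S\otimes H$ is generated by square-zero elements. It is thus nil, and satisfies $x^p=0$ in characteristic $p$. Define $S$-linear colinear derivations of $S\otimes H$ by
\[
\nabla_{-1}=0,\qquad\nabla_n=\sum_ja_{n,j}\partial_{n,j}+e_n\nabla_{n-1},
\]
and comodule $S$-subalgebras
\[
R_n=\{\,f\in S\otimes H_{n+1}\mid\nabla_nf=0\,\}.
\]
On $S\otimes H_{n+1}$ we have $\nabla_{n+1}=e_{n+1}\nabla_n$, so $R_n\subset R_{n+1}$. Let $R=\bigcup_nR_n$.

The reduction map $R\to H$ is surjective. Indeed, let $h\in H_n$ and $u=\nabla_{n-1}h\in S\otimes H_n$. Since $\partial_{n,j}$ kills $h$ and $u$, and $e_nb_{n,j}=0$, we get
\[
\nabla_n\Big(h-\sum_jb_{n,j}v_{n,j}u\Big)=e_nu-e_n\sum_j\partial_{n,j}(v_{n,j})\,u=0.
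\]
So $h$ has a preimage in $R_n$.

Suppose that $s:H\to R$ is a colinear algebra map, and put $g=(\id\otimes\varepsilon)s:H\to S$. Then $s(h)=g(h_{(1)})\otimes h_{(2)}$, whence $1\otimes h=g(\mathcal Sh_{(1)})\,s(h_{(2)})$. Choose $n$ with $s(J_1)\subset R_n$. The last formula gives $S\otimes J_1\subset R_n$. But $\nabla_n=e_n\cdots e_1\nabla_0$ on $S\otimes J_1$, so
\[
\nabla_n\Big(\sum_jb_{0,j}v_{0,j}\Big)=e_n\cdots e_1e_0\ne0.
\]
This is a contradiction.
\end{proof}

\subsection{Sufficiency of the conditions}
Let $\pi:R\to H$ be a surjection of comodule algebras with kernel $I$. We must find a colinear algebra section in each of the following cases.
\begin{itemize}
\item[(1)] $I$ is nil, $H$ has a smooth filtration, and (R) holds.
\item[(2)] $\operatorname{char}k=p$, $x^p=0$ on $I$, $H$ is smooth, and (R) holds.
\item[(3)] $I$ is T-nilpotent, and $H$ has a smooth filtration.
\end{itemize}
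Case 2 is enough for Part 2 of the theorem. For the ideals generated by the $p^j$-th powers of the elements of a bounded nil costable ideal are costable and vanish for large $j$, and one lifts through them in turn.

Let $C$ be a Hopf subalgebra. A \emph{section over $C$} is a colinear algebra map $\phi:C\to R$ with $\pi\phi=\id_C$. Set $R_C=\rho^{-1}(R\otimes C)=R^{\fN_C}$; this is a $C$-comodule algebra with $\pi(R_C)\subset C$.

In characteristic $p$, suppose that a comodule subalgebra $R'$ maps onto $C$, and that $x^q=0$ on $R'\cap I$, where $q=p^n$. Since the iterated Frobenius map of $C$ is injective, there is a well-defined section over $kC^q$ given by
\begin{equation}\label{Ecan}
\pi(r)^q\mapsto r^q,\quad r\in R'.
\end{equation}

\begin{lemma}\label{Lexact}
Let $K$ be a Hopf algebra in characteristic $p$, and let $q=p^n$. Let $\fM$ be a closed normal subgroup scheme of $\Spec K$ whose $n$-th Frobenius kernel $\fM_n$ is linearly reductive. Then $V\mapsto V^{\fM}$ is exact on the $kK^q$-modules in the category of $K$-comodules.
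\end{lemma}

\begin{proof}
The functor $V\mapsto V^{\fM_n}$ is exact. Its values are $kK^q$-modules with a compatible action of $\fM/\fM_n$, which is a closed normal subgroup scheme of $\Spec kK^q$. Now $\Spec kK^q$ is a torsor under $\fM/\fM_n$ over an affine scheme. Taking invariants of such modules is therefore exact, by faithfully flat descent.
\end{proof}

\begin{lemma}\label{Llocal}
In each of the three cases, there is a section over every finite-type Hopf subalgebra.
\end{lemma}

\begin{proof}
It suffices to prove $\pi(R_C)=C$ for a cofinal set of finite-type $C$. For then some finitely generated comodule subalgebra of $R_C$ maps onto $C$. The kernel is nilpotent, and (S) applied to $C$ gives a section.

\emph{Case 3.} Put $I_0=0$ and $I_{\nu+1}=\{x\in I\mid xI\subset I_\nu\}$, and take unions at limit ordinals. These ideals are costable, by the identity
\[
\rho(x)(y\otimes1)=\rho(xy_{(0)})(1\otimes\mathcal Sy_{(1)}).
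\]
They exhaust $I$. Indeed, if $I_{\nu+1}=I_\nu\ne I$, we could choose $x_1,x_2,\dots\in I$ with no product $x_1\cdots x_n$ in $I_\nu$. Each $I_{\nu+1}/I_\nu$ is an $H$-Hopf module, hence an injective comodule \cite[Theorem 4.1.1]{Sw}. Injective comodules are closed under extensions and directed unions, so $I$ is injective. Thus $\pi$ splits as a comodule map, and $\pi(R_C)=C$ for all $C$.

In the other cases, choose $J$ of finite type with $\fN_J^\flat$ linearly reductive, and let $C\supset J$. Then $\fN_C^\flat$ is normal in $\fN_J^\flat$, so it is linearly reductive too.

\emph{Case 2.} By \eqref{Ecan}, $\pi$ is a surjection of $kH^p$-modules in the category of $H$-comodules. Apply Lemma \ref{Lexact} with $K=H$, $\fM=\fN_C$ and $n=1$.

\emph{Case 1.} In characteristic zero, $\fN_C/\fN_C^\flat$ is pro-\'etale. So $\fN_C$ is linearly reductive, and we are done.

In characteristic $p$, the pure finite-type Hopf subalgebras are cofinal, by Theorem \ref{T1}, Lemma \ref{LBaer} (1) and Proposition \ref{Pfin}. We may thus take $C$ pure. Let $c\in C$. Choose a pure finite-type $K\supset C$ with $c\in\pi(R_K)$. Put $P=K\dq C$, $Q=H\dq C$ and $\fM=\Spec P$. Both $Q$ and $Q\dq P=H\dq K$ are smooth, so $P$ is pure in $Q$. By \eqref{Eiso},
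\[
\mathcal O(\fM_1)=P\dq kP^p\subset Q\dq kQ^p=\mathcal O(\fN_C^\flat).
\]
Hence $\fM_1$ is linearly reductive. As $\fM$ is smooth, each $\fM_n$ is an iterated extension of Frobenius twists of $\fM_1$, and is linearly reductive as well.

Some finitely generated comodule subalgebra of $\pi^{-1}(K)$ maps onto $K$, necessarily with nilpotent kernel. For large $q$, \eqref{Ecan} therefore gives a section over $kK^q$, and its image lies in $R_K$. Lemma \ref{Lexact} now applies to $R_K\to\pi(R_K)$. Since $c$ is $\fM$-invariant, it has a preimage in $(R_K)^{\fM}=R_C$.
\end{proof}

We next patch these sections. Let $\phi$ be a section over a Hopf subalgebra $K$, let $\psi$ be one over a finite-type $C$, and put $D=K\cap C$. The algebra map
\[
g=\phi*(\psi\mathcal S):D\to R
\]
has values in the coinvariants $R^{\co}=k\oplus I^{\co}$, and $\pi g=\varepsilon$. Suppose that
\begin{equation}\label{Eextend}
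\text{$g$ extends to an algebra map $g':C\to R^{\co}$ with $\pi g'=\varepsilon$.}
\end{equation}
Then $g'*\psi$ is a section over $C$ which agrees with $\phi$ on $D$. By (H3), $\phi$ extends to a section over $KC$.

In Cases 1 and 3 we apply this along a smooth filtration. At each step \eqref{Eextend} holds by \eqref{Estep}, because $I^{\co}$ is nil. Transfinite induction yields a section over $H$.

In Case 2 we start from the section \eqref{Ecan} over $kH^p$, and follow any continuous chain from $kH^p$ to $H$ with finite-type steps. At each step $D\supset kC^p$, and $\phi(c^p)=\psi(c)^p$ for $c\in C$. So $g$ factors through $\bar D=D\dq kC^p$, a Hopf subalgebra of $\bar C=C\dq kC^p$. For \eqref{Eextend} it suffices to find an augmented algebra retraction $\bar C\to\bar D$.

The Hopf algebras $\bar D$, $\bar C$ and $\bar C\dq\bar D$ are finite of height at most one. Each is therefore of the form $k[z_1,\dots,z_d]/(z_1^p,\dots,z_d^p)$, where the $z_i$ may be any lift of a basis of the cotangent space \cite[II, \S 7, no.~4]{DG}. Since $\dim\bar C=\dim\bar D\cdot\dim(\bar C\dq\bar D)$, the first map in the exact sequence
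\[
\omega_{\bar D}\to\omega_{\bar C}\to\omega_{\bar C\dq\bar D}\to0
\]
is injective. Extend a system of generators $z_i$ of $\bar D$ to one of $\bar C$, and send the added generators to zero. This is the required retraction, and Theorem \ref{T2} is proved.

\section{Sample applications of the criteria}\label{Sec4}

\subsection{Sample 1: $H$ is a group algebra}
Let $\operatorname{char}k=p$, and let $M$ be an abelian group. Then $kM$ lifts modulo nil ideals if and only if $M\otimes\mathbb Z_{(p)}$ is a free $\mathbb Z_{(p)}$-module.

Indeed, a smooth filtration of $kM$ is a continuous chain of subgroups whose factors are finitely generated without $p$-torsion. If one exists, the localization is free. Conversely, if the localization is free, choose a basis of it coming from $M$. This spans a free subgroup $F$ such that $M/F$ is torsion of order prime to $p$. Filter $F$ by the basis, and $M/F$ by finite cyclic steps.

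For example, $k[\mathbb Z[1/p]]$ is smooth but does not lift modulo nil ideals. For $M=\mathbb Z^{\mathbb N}$, every countable subgroup is free \cite{Sp}, so every countably generated Hopf subalgebra of $kM$ lifts. But $kM$ does not. For the subgroup $M'$ of sequences tending $p$-adically to zero is uncountable while $M'/pM'$ is countable, so $M'\otimes\mathbb Z_{(p)}$ is not free.

\subsection{Sample 2: $H$ is a form of a polynomial algebra}
Let $t\in k\setminus k^p$. Let $H$ be generated by primitive elements $y_0$ and $x_n,y_n$, $n\ge1$, subject to
\[
y_{n-1}=x_n^p+ty_n^p,\quad n\ge1.
\]
Over $k(t^{1/p})$ this becomes the polynomial algebra on the $x_n+t^{1/p}y_n$, which lifts modulo all ideals. In particular $H$ is smooth. However, $x_n$ and $y_n$ are the components of $y_{n-1}$ for a basis containing $1$ and $t$. Hence $k[y_0]^\sharp=H$ is not of finite type. By Lemma \ref{LBaer} (1) and Proposition \ref{Pfin}, $H$ does not lift modulo nil ideals.

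\subsection{Sample 3: $\fG$ is an infinite power}\label{S4.3}
Let $\fG=\fG_0^{\mathbb N}$, where $\fG_0$ is a smooth affine algebraic group. The finite partial products give a smooth filtration. A normal subgroup scheme with finite-type quotient contains the product of almost all factors, so (R) holds if and only if $\fG_0^\flat$ is linearly reductive. Thus equivariant lifting modulo nil ideals always holds for $\fG_0=\mathbb G_m$, never holds for $\mathbb G_a$, and holds for $\mathrm{SL}_2$ exactly in characteristic zero.

For $\mathbb G_a$ the failure can be seen directly, by a device going back to Bass \cite{Bass}. Here $H=k[z_1,z_2,\dots]$ with all $z_i$ primitive. Put
\[
S=k[e_1,e_2,\dots]/(e_1^2,e_2^2,\dots),\qquad R=S[\,z_i-e_iz_{i+1}\mid i\ge1\,]\subset S\otimes H.
\]
Then $R\to H$ is a surjection of comodule algebras. Its kernel is nil, and bounded nil in positive characteristic. A colinear algebra section would send $z_1$ into $z_1+S$, forcing $z_1\in R$. Taking linear terms, we would get a finite sum $z_1=\sum_is_i(z_i-e_iz_{i+1})$ with $s_i\in S$. This requires $s_{i+1}=e_1\cdots e_i\ne0$ for every $i$, which is impossible.

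\section{Proof of Theorem \ref{T3}}\label{Sec5}

The proof of \cite[Proposition 2.9]{EMS} uses only the exactness of the tensor product, and gives (b)$\Rightarrow$(c). Taking $Q$ to be the unit object $\mathbf 1$ gives (c)$\Rightarrow$(a). For the rest we work with extensions directly, as they need not be described by cocycles.

Write $Z=S^2_H(H^+)$. Consider a factorization
\begin{equation}\label{Efact}
Z\overset{m}{\longrightarrow}E\overset{e}{\longrightarrow}H^+
\end{equation}
of $\mu_H$ with $e$ epic. The product $E\otimes E\to H^+\otimes H^+\to Z\to E$ is commutative and associative. It makes $\mathbf 1\oplus E\to H$ an algebra extension whose kernel is annihilated by $E$. Conversely, every extension of $H$ whose kernel is annihilated by the preimage $E$ of $H^+$ arises in this way. For the product of $E$ factors through $H^+\otimes H^+$, and then through $Z$ by commutativity and associativity. The algebra sections of the extension correspond to the morphisms
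\begin{equation}\label{Esec}
s:H^+\to E\quad\text{with}\quad es=\id,\ \ s\mu_H=m.
\end{equation}

(a)$\Rightarrow$(d). By (a), an $s$ as in \eqref{Esec} always exists. Taking $E=Z\oplus H^+$ and $m=(\id,\mu_H)$ shows that $\mu_H$ is split monic. Given an epimorphism $P\to\omega_H$, take $E=H^+\times_{\omega_H}P$ and $m=(\mu_H,0)$. The second component of $s$ kills the image of $\mu_H$, and induces a section of $P\to\omega_H$. So $\omega_H$ is projective.

(d)$\Rightarrow$(b). By (d) we have $H^+\simeq Z\oplus\omega_H$. Every factorization \eqref{Efact} then admits an $s$: use $m$ on the first summand, and projectivity on the second.

It suffices to split an extension $\pi:R\to H$ of comodule algebras with square-zero kernel $I$. Then $I$ is an $H$-Hopf module. Put $X=I/H^+I$. By the Hopf-module Theorem, valid in any braided category with equalizers \cite{T2}, the composite $I\to I\otimes H\to X\otimes H$ is an isomorphism.

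The extension $R/H^+I\to H$ is of the kind considered above, so it has a section $s$. The sub-object $s(H^+)$ is an ideal, and dividing by it gives an algebra morphism $r:R\to\mathbf 1\oplus X$. Now
\[
(r\otimes\id)\rho:R\to(\mathbf 1\oplus X)\otimes H
\]
is a morphism of comodule algebras compatible with the projections to $H$, and it is an isomorphism on their kernels. By the five lemma it is an isomorphism. Its target has the section $\mathbf 1\otimes H$, so $\pi$ splits. This proves Theorem \ref{T3}.

\begin{rem}
Projectivity cannot be omitted from (d). Let $\mathscr C$ be the category of representations of an affine group scheme, and let $V$ be a non-projective object. For $H=\operatorname{Sym}(V)$ with $V$ primitive, $\mu_H$ is monic, since the underlying ordinary Hopf algebra is smooth. But $\omega_H=V$, so $H$ is not smooth in $\mathscr C$.
\end{rem}

\end{document}
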